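\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}

\title{\bf A short proof of the blow-up rate for a semilinear heat equation with a logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\partial_tu-\Delta u=|u|^{p-1}u\log^a(2+u^2)$ in $\R^N$, with $p>1$ Sobolev subcritical and $a\in\R$. Hamza and Zaag constructed a Lyapunov functional in similarity variables for this equation, and used it to show that every blow-up solution, of any sign, grows at the rate of the associated ODE. We give a short proof of both results, in the opposite order. The rate comes from one energy estimate with an explicit rational weight, and its constant depends only on $N$, $p$ and $a$. The Lyapunov property then follows by differentiation. No bootstrap, maximal regularity or Liouville theorem is needed.
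\end{abstract}

\section{Introduction}

\subsection{Motivation of the problem}

We are concerned with the Cauchy problem
\begin{equation}\label{gen}
\partial_tu=\Delta u+f(u)\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0\in L^\infty(\R^N),
\end{equation}
where $u$ is real-valued and
\begin{equation}\label{deff}
f(u)=|u|^{p-1}u\log^a(2+u^2),\qquad a\in\R,\quad p>1,\quad (N-2)p<N+2.
\end{equation}
Throughout, $u$ is the maximal solution and its existence time $T$ is finite. Positive solutions of $v'=f(v)$ which blow up at time $T$ behave like a constant multiple of
\begin{equation}\label{psi}
\psi_T(t)=(T-t)^{-\frac1{p-1}}\big(-\log(T-t)\big)^{-\frac a{p-1}}
\end{equation}
(see \cite{DNZ}). One says that $u$ is of Type I if $\|u(t)\|_\infty=O(\psi_T(t))$ as $t\to T$.

\medskip

For $a=0$, Giga and Kohn \cite{GK85,GK87} proved that blow-up is of Type I when $u\ge0$ or $(3N-4)p<3N+8$. Giga, Matsui and Sasayama \cite{GMS} removed these restrictions. They combined the Giga--Kohn energy with the interpolation argument of Cazenave and Lions \cite{CL} and the bootstrap of Quittner \cite{Q99}, which rests on maximal regularity. The same scheme underlies the work of Nguyen \cite{N} on perturbed power nonlinearities, and that of Miura, Takahashi and Zhanpeisov \cite{MTZ} on non-convex domains; see also the review in \cite{Q24}. For nonnegative solutions there is another route, through Liouville theorems \cite{Q21,S,QS}. It does not apply to general sign-changing solutions, since the limit equation has nontrivial bounded steady states.

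\medskip

The case $a\ne0$ was settled by Hamza and Zaag \cite{HZ}. The equation in similarity variables is then non-autonomous, and their proof has three stages. A first functional and a first bootstrap give a rough bound on the solution. This bound is used to build a Lyapunov functional. A second bootstrap, based on that functional, gives the Type I estimate.

\medskip

It is natural to ask whether the rate can be reached without a Lyapunov functional. We show that it can. In the subcritical range, a crude local energy estimate which loses a small power of the scale is enough, and such an estimate is insensitive to the logarithm.

\subsection{Strategy of the proof}

We first recall the objects introduced in \cite{HZ}. For $x_0\in\R^N$, define $w=w_{x_0,T}$ by
\begin{equation}\label{sim}
y=\frac{x-x_0}{\sqrt{T-t}},\qquad s=-\log(T-t),\qquad u(x,t)=\psi_T(t)\,w(y,s).
\end{equation}
Put $\rho(y)=e^{-|y|^2/4}$, $\phi(s)=e^{\frac s{p-1}}s^{-\frac a{p-1}}$, $F(z)=\int_0^zf$, and
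\begin{equation}\label{Phi}
\Phi(s,z)=e^{-\frac{(p+1)s}{p-1}}s^{\frac{2a}{p-1}}F(\phi(s)z).
\end{equation}
For $s>\max(-\log T,1)$, the function $w$ solves
\begin{equation}\label{eqw}
\partial_sw=\frac1\rho\dv(\rho\nabla w)-\frac1{p-1}\Big(1-\frac as\Big)w+\partial_z\Phi(s,w).
\end{equation}
The functionals of \cite{HZ} are
\begin{align*}
E(w(s),s)&=\int_{\R^N}\Big(\frac12|\nabla w|^2+\frac{w^2}{2(p-1)}-\Phi(s,w)\Big)\rho\,dy,\\
L_0(w(s),s)&=E(w(s),s)-s^{-3/2}\int_{\R^N}w^2\rho\,dy,\\
L(w(s),s)&=\exp\Big(\frac{p+3}{\sqrt s}\Big)L_0(w(s),s)+\theta s^{-3/4}.
\end{align*}
The two statements below contain Theorems 1 and 2 of \cite{HZ}.

\begin{thm}[Lyapunov functional]\label{t1}
Let $u$ be a solution of \eqref{gen}--\eqref{deff} which blows up at time $T$, and let $\theta>0$. There is $t_1\in[0,T)$ such that, for all $x_0\in\R^N$ and $s\ge-\log(T-t_1)$, the function $w=w_{x_0,T}$ satisfies
\[
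L(w(s+1),s+1)-L(w(s),s)\le-\frac12\int_s^{s+1}\!\!\int_{\R^N}(\partial_sw)^2\rho\,dy\,ds'.
\]
\end{thm}

\begin{thm}[Blow-up rate]\label{t2}
There is $K=K(N,p,a)$ with the following property. If $u$ is a solution of \eqref{gen}--\eqref{deff} which blows up at time $T$, then there is $t_2\in[0,T)$, depending only on $N,p,a,T$ and $\|u_0\|_\infty$, such that
\[
\|u(t)\|_\infty\le K(T-t)^{-\frac1{p-1}}\big(-\log(T-t)\big)^{-\frac a{p-1}}\qquad\text{for all }t\in[t_2,T).
\]
\end{thm}

\begin{nb}
In \cite{HZ}, $\theta$ is taken large and $K$ depends on the solution. Our proof of Theorem \ref{t2} also covers lower order perturbations of $f$, including a range left open there; see Remark \ref{pert}.
\end{nb}

The proof has three steps.

\smallskip\noindent
-- Step 1. We rescale $u$ at a large amplitude $M$ and integrate the energy identity against a weight. The weight decreases in time and is so flat in space that its time decay absorbs the energy flux. This bounds both the dissipation and the potential energy, with a gain of a positive power of the time scale.

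\smallskip\noindent
-- Step 2. We look at a time when $\|u(t)\|_\infty$ reaches a new maximum $M$. By the potential energy bound, $|u|$ cannot have stayed of size $M$ for much longer than the ODE time $M/f(M)$. So it has changed quickly, which costs a definite amount of dissipation. The dissipation bound then shows that the remaining life span is $O(M/f(M))$. This gives Theorem \ref{t2}.

\smallskip\noindent
-- Step 3. Now that $w$ is bounded, Theorem \ref{t1} is a direct computation.

\medskip

Several ingredients are borrowed. The pairing of the multipliers $\partial_tu$ and $u$ is classical \cite{L,CL,GK87}, and correcting the energy by a weighted $L^2$ term is a device used in \cite{HZ,N}. Test functions vanishing to high order, combined with Young's inequality, are standard in nonexistence proofs \cite{MP}. Weighted energies whose final time precedes $T$ appear in \cite{MTZ}. Rescaling at a maximum and playing this against the dissipation goes back to Giga \cite{G}, and the normalization $f(Mz)/f(M)$ is used in \cite{S,QS}. What we have not found in the literature is the estimate of Step 1, and its use at two time scales in Step 2 in place of a Liouville theorem or a bootstrap.

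\medskip

Section \ref{s2} contains Step 1, and Section \ref{s3} contains Steps 2 and 3. Appendix \ref{apA} lists the standard parabolic facts that we use, and Appendix \ref{apB} proves two calculus lemmas about $f$.

\medskip

The letters $c,C$, with or without subscripts, denote positive constants depending only on $N,p,a$, unless another dependence is shown. The ball of center $0$ and radius $r$ is $\mathbf B_r$, and integrals without a domain are taken over $\R^N$. The subcriticality condition reads $\frac{p+1}{p-1}>\frac N2$. We can therefore fix $\eps\in(0,p-1)$ and $\mu>0$, depending only on $N$ and $p$, such that
\begin{equation}\label{expo}
p_\pm=p\pm\eps,\quad\gamma_\pm=\frac{p_\pm+1}{p_\pm-1}\qquad\text{satisfy}\qquad\frac N2+\mu<\gamma_+<\frac{p+1}{p-1}<\gamma_-.
\end{equation}

\section{A weighted bound for rescaled solutions}\label{s2}

Let $t_*$ be the time given by (P1) in Appendix \ref{apA}. For $x_0\in\R^N$, $t_0\in(t_*,T)$ and $M\ge1$, set
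\begin{equation}\label{resc}
\lambda^2=\frac M{f(M)},\qquad U(\xi,\sigma)=\frac1Mu(x_0+\lambda\xi,\,t_0+\lambda^2\sigma),\qquad g(z)=\frac{f(Mz)}{f(M)}.
\end{equation}
Then $zg(z)\ge0$, and
\begin{equation}\label{eqU}
U_\sigma=\Delta U+g(U)\quad\text{in }\R^N\times[-S,\Lambda),\qquad S=\frac{t_0-t_*}{\lambda^2},\quad\Lambda=\frac{T-t_0}{\lambda^2}.
\end{equation}
The goal of this section is the following estimate.

\begin{prop}\label{key}
There is $M_1\ge1$, depending only on $N,p,a,T$ and $\|u_0\|_\infty$, such that for all $M\ge M_1$, $x_0\in\R^N$, $t_0\in(t_*,T)$ and $1\le b<\Lambda$,
\begin{equation}\label{keyest}
\int_{-S}^0\int_{\mathbf B_1}(b-\sigma)^\mu\Big(U_\sigma^2+\frac{Ug(U)}{b-\sigma}\Big)d\xi\,d\sigma\le C.
\end{equation}
\end{prop}

\subsection{Classical energy identities}

With $C_0$ from \eqref{AR}, we choose the following primitive of $g$ and the corresponding energy density:
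\[
G(z)=\frac{F(Mz)-C_0}{Mf(M)},\qquad\cE=\frac12|\nabla U|^2-G(U).
\]
Define $\kappa,\nu>0$ by $\nu+\kappa=\frac12$ and $\nu-\kappa=\frac1{p_-+1}$.

\begin{lem}\label{ident}
In $\R^N\times[-S,\Lambda)$ we have
\begin{align}
\cE_\sigma&=-U_\sigma^2+\dv(U_\sigma\nabla U),\label{id1}\\
\cE&\ge\kappa\big(|\nabla U|^2+Ug(U)\big)+\frac\nu2(\Delta-\partial_\sigma)(U^2).\label{id2}
\end{align}
\end{lem}

\begin{proof}
Multiplying \eqref{eqU} by $U_\sigma$ gives \eqref{id1}. Multiplying it by $U$ gives
\[
\tfrac12(\Delta-\partial_\sigma)(U^2)=|\nabla U|^2-Ug(U).
\]
Hence the right-hand side of \eqref{id2} equals $\frac12|\nabla U|^2-\frac{Ug(U)}{p_-+1}$. It remains to note that $G(z)\le\frac{zg(z)}{p_-+1}$ by \eqref{AR}.
\end{proof}

\subsection{Choice of the weight}

Put $k=\gamma_-+1$, $m=k-\mu$ and $\delta=\min\big(1,\frac{\kappa\mu}{2m^2}\big)$. Then $k>2$ and $m>N/2$, by \eqref{expo}. For $\sigma<b$, write $\tau=b-\sigma$ and define
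\begin{equation}\label{chi}
\chi(\xi,\sigma)=\frac{\tau^k}{(1+\tau+\delta|\xi|^2)^m},\qquad\omega=-\chi_\sigma.
\end{equation}

\begin{lem}\label{weight}
For $\sigma<b$,
\begin{gather}
\frac{\mu\chi}\tau\le\omega\le\frac{k\chi}\tau,\qquad\frac{|\nabla\chi|^2}{2\chi}\le\kappa\omega,\qquad|\omega_\sigma|+|\Delta\omega|\le\frac{C\chi}{\tau^2},\label{w1}\\
\int\chi\,d\xi\le C\min\big(\tau^k,\tau^{\frac N2+\mu}\big).\label{w2}
\end{gather}
\end{lem}

\begin{proof}
Let $P=1+\tau+\delta|\xi|^2$. Then $P\ge\tau$, $|\nabla P|^2\le4\delta P$ and $\Delta P=2N\delta$. The first estimate follows from $\omega=(k/\tau-m/P)\chi$. For the second,
\[
\frac{|\nabla\chi|^2}{2\chi}=\frac{m^2|\nabla P|^2}{2P^2}\chi\le2m^2\delta\,\frac\chi\tau\le\kappa\mu\,\frac\chi\tau\le\kappa\omega.
\]
Next, $\omega=k\tau^{k-1}P^{-m}-m\tau^kP^{-m-1}$. Both terms are $O(\chi/\tau)$, and applying $\partial_\sigma$ or $\Delta$ to either of them costs at most a factor $C/\tau$. This gives the third estimate. Finally, since $m>N/2$, we have $\int\chi\,d\xi=C\tau^k(1+\tau)^{\frac N2-m}$, which implies \eqref{w2}.
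\end{proof}

\subsection{Proof of Proposition \ref{key}}

For $-S\le\sigma<b$, consider
\[
J(\sigma)=\int\Big(\cE\chi-\frac\nu2U^2\omega\Big)d\xi.
\]
Since $b<\Lambda$, the function $U$ and the derivatives used below are bounded on $\R^N\times[-S,b]$, by (P2). The weights and their derivatives are $O(|\xi|^{-2m})$ with $2m>N$. We may therefore differentiate $J$ and integrate by parts.

We use \eqref{id1} for the term $\cE_\sigma\chi$, and \eqref{id2} for the term $\cE\chi_\sigma=-\cE\omega$. The two terms containing $\omega\,\partial_\sigma(U^2)$ cancel, and we obtain
\begin{align*}
J'\le{}&-\int U_\sigma^2\chi-\int U_\sigma\nabla U\cdot\nabla\chi-\kappa\int\big(|\nabla U|^2+Ug(U)\big)\omega\\
&-\frac\nu2\int U^2(\Delta\omega+\omega_\sigma).
\end{align*}
By \eqref{w1}, $|U_\sigma\nabla U\cdot\nabla\chi|\le\frac12U_\sigma^2\chi+\kappa|\nabla U|^2\omega$. Thus the gradient terms drop out, and \eqref{w1} gives
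\[
J'\le-\frac12\int U_\sigma^2\chi-\kappa\mu\int Ug(U)\frac\chi\tau+C\int\frac{U^2}\tau\,\frac\chi\tau.
\]
We apply Young's inequality in the form \eqref{young} to $U^2/\tau$, and then use \eqref{w2}. This yields
\begin{equation}\label{Jp}
J'+c\int\Big(U_\sigma^2+\frac{Ug(U)}\tau\Big)\chi\le C\big(\tau^{-1-\gamma_-}+\tau^{-1-\gamma_+}\big)\min\big(\tau^k,\tau^{\frac N2+\mu}\big).
\end{equation}
The right-hand side is integrable over $0<\tau<\infty$, because $\frac N2+\mu<\gamma_\pm<k$. Moreover, $J(\sigma)\to0$ as $\sigma\to b$, because $\cE$ and $U$ are bounded and $\int(\chi+\omega)\to0$. Integrating \eqref{Jp}, we find
\begin{equation}\label{int}
c\int_{-S}^b\int\Big(U_\sigma^2+\frac{Ug(U)}\tau\Big)\chi\,d\xi\,d\sigma\le C+J(-S).
\end{equation}

Let us bound $J(-S)$. In the original variables,
\[
\cE=\frac{\frac12|\nabla u|^2-F(u)+C_0}{Mf(M)},
\]
and $\sigma=-S$ corresponds to $t=t_*$. Since $F\ge0$ and $b+S\le T/\lambda^2$, estimate \eqref{w2} gives
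\[
J(-S)\le C\,\frac{1+\|\nabla u(t_*)\|_\infty^2}{Mf(M)}\Big(\frac{Tf(M)}M\Big)^{\frac N2+\mu}.
\]
By (P1) and (P3), $\|\nabla u(t_*)\|_\infty$ is bounded in terms of $N,p,a$ and $\|u_0\|_\infty$. Up to a power of $\log(2+M^2)$, the dependence on $M$ is $M^{(p-1)(\frac N2+\mu)-(p+1)}$, and this exponent is negative by \eqref{expo}. Hence $J(-S)\le1$ for $M\ge M_1$, with $M_1$ as in the statement.

Finally, if $|\xi|\le1$ and $\sigma\le0$, then $\tau\ge b\ge1$, so that $\chi\ge3^{-m}\tau^\mu$. Thus \eqref{int} implies \eqref{keyest}.\qed

\section{Proof of Theorem \ref{t1} and Theorem \ref{t2}}\label{s3}

We prove Theorem \ref{t2} in Subsection \ref{s31}, and deduce Theorem \ref{t1} from it in Subsection \ref{s32}.

\subsection{The blow-up rate}\label{s31}

The main point is a bound on the remaining life span when the solution reaches a new maximum.

\begin{prop}\label{life}
There is $M_2\ge\|u_0\|_\infty+2$, depending only on $N,p,a,T$ and $\|u_0\|_\infty$, with the following property. If $t_0\in(0,T)$ and
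\[
M:=\|u(t_0)\|_\infty=\sup_{0\le t\le t_0}\|u(t)\|_\infty\ge M_2,
\]
then $T-t_0\le CM/f(M)$.
\end{prop}

\begin{proof}
Choose $x_0$ with $|u(x_0,t_0)|\ge\frac34M$, and define $U$ by \eqref{resc}. We must show that $\Lambda\le C$.

Let $A\ge1$ be a constant, which will be fixed below in terms of $N,p,a$ only. Since $M>\|u_0\|_\infty+1$, (P1) gives $t_0>2t_*$, and so $S\ge t_*f(M)/M$. We take $M_2\ge M_1$ so large that $S\ge A$. We may assume that $\Lambda>A$, since otherwise there is nothing to prove.

For $-1\le\sigma\le0$ we have $|U|\le1$, hence $|g(U)|\le C$ by \eqref{gb}. By (P3), $\|\nabla U(\cdot,0)\|_\infty\le C$. Therefore
\[
|U(\xi,0)|\ge\tfrac12\quad\text{for }\xi\in\mathbf B_r,
\]
where $r=r(N,p,a)\in(0,1]$ does not depend on $A$.

Fix $\xi\in\mathbf B_r$. If $|U(\xi,\sigma)|\ge\frac14$ for all $\sigma\in[-A,0]$, then $\frac1A\int_{-A}^0Ug(U)\,d\sigma\ge c$ by \eqref{gb}. If not, then $\int_{-A}^0|U_\sigma|\,d\sigma\ge\frac14$, and so $A\int_{-A}^0U_\sigma^2\,d\sigma\ge\frac1{16}$ by the Cauchy--Schwarz inequality. Integrating over $\mathbf B_r$, we get
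\[
c_1\le\frac1A\int_{-A}^0\int_{\mathbf B_r}Ug(U)\,d\xi\,d\sigma+A\int_{-A}^0\int_{\mathbf B_r}U_\sigma^2\,d\xi\,d\sigma.
\]
We bound the first term by \eqref{keyest} with $b=A$, noting that $A\le b-\sigma\le2A$ on $[-A,0]$. We bound the second by \eqref{keyest} with $b\uparrow\Lambda$. This gives
\[
c_1\le C_1\big(A^{-\mu}+A\Lambda^{-\mu}\big),
\]
where $c_1$ and $C_1$ do not depend on $A$. Now fix $A$ so that $C_1A^{-\mu}\le c_1/2$. Then $\Lambda^\mu\le2C_1A/c_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $\psi=\psi_T(t)$. As $t\to T$, we have $\psi\to\infty$ and
\[
(T-t)\frac{f(\psi)}\psi=\Big(\frac{\log(2+\psi^2)}{-\log(T-t)}\Big)^a\longrightarrow\Big(\frac2{p-1}\Big)^a.
\]
Choose $t_2$ so that $\psi\ge M_2$ and $(T-t)f(\psi)/\psi\ge c$ for $t\in[t_2,T)$. For such $t$, let $M=\sup_{0\le t'\le t}\|u(t')\|_\infty$.

If $M\le\psi$, we are done. Otherwise $M>M_2$, and by (P1) the supremum is attained at some $t_0\le t$. We use Proposition \ref{life}, and then \eqref{gb} with $\psi$ in place of $M$ and $z=M/\psi>1$:
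\[
C\ge(T-t)\frac{f(M)}M\ge c\Big(\frac M\psi\Big)^{p_--1}(T-t)\frac{f(\psi)}\psi\ge c\Big(\frac M\psi\Big)^{p_--1}.
\]
Since $p_->1$, this gives $M\le K\psi$ with $K=K(N,p,a)$.
\end{proof}

\begin{nb}\label{pert}
Theorem \ref{t2} remains true, with constants depending also on $\tilde f$, if $f$ is replaced in \eqref{gen} by any $\tilde f\in C^1(\R)$ such that $\tilde f(z)/f(z)\to1$ as $|z|\to\infty$.

To see this, keep $\lambda$ and $g$ as in \eqref{resc}, and define $G$ with $\tilde F(z)=\int_0^z\tilde f$ in place of $F$. We have $(\nu z\tilde f-\tilde F)/(zf)\to\nu-\frac1{p+1}>\kappa$. Hence $\nu z\tilde f-\tilde F+C_0\ge\kappa zf$ on $\R$ for $C_0$ large, which is exactly what \eqref{id2} requires. In addition, $\tilde F$ is bounded below, and $|\tilde f(Mz)|\le Cf(M)$ for $|z|\le1\le M$. The rest of the proof is unchanged.

This covers $C^1$ perturbations of $f$ of size $O(1+|u|^p\log^{a'}(2+u^2))$ for every $a'<a$. The range $a-1\le a'<a$ was left open in \cite{HZ}.
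\end{nb}

\subsection{The Lyapunov functional}\label{s32}

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{t2}, $|w|\le K$ for all $x_0$ and all $s\ge-\log(T-t_2)$. We take such an $s$, large enough for Lemma \ref{lemPhi} to apply, and set
\[
D=\Big(\int(\partial_sw)^2\rho\Big)^{1/2}.
\]
Then $\int w^2\rho\le C$ and $|\int w\,\partial_sw\,\rho|\le CD$.

By (P2), the derivatives of $w$ used below grow at most linearly in $y$. We may thus multiply \eqref{eqw} by $\rho\,\partial_sw$ and by $\rho w$, and integrate by parts. We obtain
\begin{align*}
\frac{dE}{ds}&=-D^2+\frac a{(p-1)s}\int w\,\partial_sw\,\rho-\int(\partial_s\Phi)(s,w)\,\rho,\\
2E&=-\int w\,\partial_sw\,\rho+\frac a{(p-1)s}\int w^2\rho+\int\big(w\,\partial_z\Phi(s,w)-2\Phi(s,w)\big)\rho.
\end{align*}
By Lemma \ref{lemPhi} and the definition of $L_0$, it follows that
\[
\frac{dL_0}{ds}\le-D^2+\frac{CD}s+\frac{C\log s}{s^2},\qquad L_0\ge-CD-\frac Cs.
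\]
Using $CD/s\le\frac12D^2+C/s^2$, we deduce that
\[
\frac{dL_0}{ds}-\frac{p+3}{2s^{3/2}}L_0\le-\frac12D^2+\frac{C\log s}{s^2}.
\]
Since $1\le e^{(p+3)/\sqrt s}\le C$, we conclude that
\[
\frac{dL}{ds}=e^{\frac{p+3}{\sqrt s}}\Big(\frac{dL_0}{ds}-\frac{p+3}{2s^{3/2}}L_0\Big)-\frac{3\theta}{4s^{7/4}}\le-\frac12D^2+\frac{C\log s}{s^2}-\frac{3\theta}{4s^{7/4}}.
\]
The sum of the last two terms is negative once $s$ exceeds a number depending only on $N,p,a,\theta$. Thus $\frac{dL}{ds}\le-\frac12D^2$ for all large $s$, uniformly in $x_0$. Integration over $[s,s+1]$ finishes the proof.
\end{proof}

\appendix

\section{Standard parabolic facts}\label{apA}

The following facts hold for any $C^1$ nonlinearity; see \cite{LSU,QSbook}.

\begin{itemize}
\item[(P1)] The function $t\mapsto\|u(t)\|_\infty$ is continuous on $(0,T)$. There is $t_*>0$, depending only on $f$ and $\|u_0\|_\infty$, such that $2t_*<T$ and $\|u(t)\|_\infty\le\|u_0\|_\infty+1$ for $0\le t\le2t_*$.

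\item[(P2)] For $0<t'<t''<T$, the functions $u$, $\nabla u$, $\nabla^2u$, $\partial_tu$ and $\nabla\partial_tu$ are bounded and continuous on $\R^N\times[t',t'']$. For the last one, note that $v=\partial_tu$ solves $\partial_tv-\Delta v=f'(u)v$, whose right-hand side is bounded.

\item[(P3)] If $v$ is a bounded solution of $\partial_tv-\Delta v=h$ on $\R^N\times[t-d,t]$, then Duhamel's formula gives
\[
\|\nabla v(t)\|_\infty\le C\big(d^{-1/2}\|v(t-d)\|_\infty+d^{1/2}\sup|h|\big).
\]
\end{itemize}

\section{Two elementary lemmas}\label{apB}

\begin{lem}\label{lemf}
There is $C_0$ such that
\begin{equation}\label{AR}
F(z)\le\frac{zf(z)}{p_-+1}+C_0\qquad\text{for all }z\in\R.
\end{equation}
Moreover, uniformly in $M\ge1$, the function $g(z)=f(Mz)/f(M)$ satisfies
\begin{gather}
|g(z)|\le C\ \text{ if }|z|\le1,\qquad zg(z)\ge c\min\big(|z|^{p_-+1},|z|^{p_++1}\big)\ \text{ for all }z,\label{gb}\\
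\frac{z^2}\tau\le\eta\,zg(z)+C(\eta)\big(\tau^{-\gamma_-}+\tau^{-\gamma_+}\big)\qquad\text{for all }z\in\R,\ \tau>0,\ \eta>0.\label{young}
\end{gather}
\end{lem}

\begin{proof}
By l'H\^opital's rule, $zf(z)/F(z)\to p+1>p_-+1$ as $|z|\to\infty$. This gives \eqref{AR}.

The function $\ell(z)=\log(2+z^2)$ satisfies $\ell(zz')\le\ell(z)+\ell(z')\le C\ell(z)\ell(z')$. For $z\ne0$, let $Z=\max(|z|,1/|z|)$. Then both $\ell(Mz)/\ell(M)$ and its inverse are at most $C\ell(Z)$. Since $\ell(Z)^{|a|}\le CZ^\eps$, we get
\[
c|z|^pZ^{-\eps}\le|g(z)|\le C|z|^pZ^\eps,
\]
which implies \eqref{gb}.

Finally, Young's inequality gives $z^2/\tau\le c\eta|z|^{p_\pm+1}+C(\eta)\tau^{-\gamma_\pm}$ for either sign. Choosing the sign which realizes the minimum in \eqref{gb}, we obtain \eqref{young}.
\end{proof}

\begin{lem}\label{lemPhi}
Let $K=K(N,p,a)$ be as in Theorem \ref{t2}. If $s$ is large in terms of $N,p,a$, and $|z|\le K$, then
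\[
|\partial_s\Phi(s,z)|\le\frac{C\log s}{s^2},\qquad z\,\partial_z\Phi(s,z)-2\Phi(s,z)\ge-\frac Cs.
\]
\end{lem}

\begin{proof}
We have $\Phi=e^{-s}\phi^{-2}F(\phi z)$. By \eqref{AR}, $\zeta f(\zeta)-2F(\zeta)\ge-2C_0$ for all $\zeta$. Hence $z\,\partial_z\Phi-2\Phi\ge-2C_0e^{-s}\phi^{-2}$, and the second estimate follows.

For the first, let $Q=s^{-1}\log(2+\phi^2z^2)$. Then $\partial_z\Phi=|z|^{p-1}z\,Q^a$, and
\begin{gather*}
\partial_s\partial_z\Phi=a|z|^{p-1}z\,Q^{a-1}\partial_sQ,\\
s\,\partial_sQ=\frac2{p-1}\Big(1-\frac as\Big)\frac{\phi^2z^2}{2+\phi^2z^2}-Q.
\end{gather*}
If $s^{-|a|-2}\le|z|\le K$, then $Q=\frac2{p-1}+O(\frac{\log s}s)$ and $\frac{\phi^2z^2}{2+\phi^2z^2}=1+O(\frac1s)$. So $Q^{a-1}\le C$ and $|\partial_sQ|\le Cs^{-2}\log s$.

If $|z|\le s^{-|a|-2}$, then $c/s\le Q\le C$. So $Q^{a-1}\le Cs^{|a|+1}$ and $|\partial_sQ|\le C/s$, while $|z|^p\le s^{-|a|-2}$.

In both cases $|\partial_s\partial_z\Phi|\le Cs^{-2}\log s$. Since $\Phi(s,0)=0$, integration in $z$ gives the result.
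\end{proof}

\end{document}
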